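\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cinf}{C^\infty}
\newcommand{\bX}{{\del X}}
\newcommand{\xx}{X\times X}
\newcommand{\sxx}{{X\mathbin{\tilde\times}X}}
\newcommand{\dlift}{\tilde\Lambda}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\target}{\tilde\Psi^{-2}_{\zeta,\zeta,0}+\Psi_{\zeta,\zeta}}

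\begin{document}

\title[Rescaling and deformations]{Rescaling and deformations of
asymptotically hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Borthwick's theorem that the resolvent of an
asymptotically hyperbolic manifold, together with all of its boundary
expansions, varies continuously with the metric. An energy estimate and a
rescaling argument take the place of the Mazzeo--Melrose parametrix.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a compact manifold with boundary $X$, of dimension $n+1\ge2$, and fix a
defining function $\rho$ for $\bX$. A metric on the interior $X^\circ$ is
asymptotically hyperbolic if
$$
g=\rho^{-2}h,
$$
with $h$ a smooth metric on $X$ and $|d\rho|_h=1$ along $\bX$. We write $\calM_X$
for the set of these metrics and give it the $\cinf$ topology of $h$.

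Let $\Delta_g$ be the nonnegative Laplacian. Mazzeo and Melrose \cite{MM} showed
that
$$
R_\zeta=[\Delta_g-\zeta(n-\zeta)]^{-1}
$$
continues meromorphically from $\re\zeta>n$ to the domain
$$
\Xi=\bbC\setminus\tfrac12(n-\bbN),\qquad \bbN=\{1,2,\dots\},
$$
and they described its kernel on the stretched product $\sxx$ (see also
\cite{Ma91}, \cite{Hi}). Outside $\Xi$ there can be essential singularities
\cite{Gu}. For $\zeta\in\Xi$, let $\calM_X^\zeta$ be the set of metrics for which
$\zeta$ is not a pole.

Borthwick \cite{B} proved that, away from poles and for $\zeta\ne n/2$, the
resolvent is a continuous function of $g$ in a topology that controls every term
of the Mazzeo--Melrose description. Our purpose is to give a simpler proof. The
operator spaces in the statement are recalled in \S\ref{spsec}.

\begin{theorem}\label{mainthm}
For every $\zeta\in\Xi$ the set $\calM_X^\zeta$ is open.
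\begin{enumerate}
\item If $2\zeta\notin\bbZ$, then
$$
\calM_X^\zeta\ni g\mapsto R_\zeta\in\target
$$
is well defined and continuous.
\item If $2\zeta\in\bbZ$, the same map is continuous on the set of all
$g\in\calM_X^\zeta$ for which $R_\zeta$ lies in this space. With values in
$\target+\Psi^{\log}_{\zeta,\zeta}$, it is well defined and continuous on all of
$\calM_X^\zeta$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{B} and also covers $\zeta=n/2$. The statement
in \cite{B} does not separate the two cases. We do so because a logarithm can
appear at the front face when $2\zeta$ is an integer (Remark \ref{logrem}).

The scattering operator $S_\zeta$ is a boundary value of the resolvent, so the
second theorem of \cite{B} follows at once. As in that paper, we leave out the
poles of the resolvent and the values $2\zeta\in n+\bbN_0$, where the
distribution $|y-y'|^{-2\zeta}$ times a smooth function of polar coordinates can
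have a pole.

\begin{theorem}\label{scthm}
If $2\zeta\notin\bbZ$, then $g\mapsto S_\zeta$ is a continuous map from
$\calM_X^\zeta$ to the space $\Psi^{2\zeta-n}(\bX)$ of one-step polyhomogeneous
pseudodifferential operators.
\end{theorem}

The only earlier proof we know is that of \cite{B}. It takes the Mazzeo--Melrose
theorem as given, builds a parametrix continuously in $g$, and sums a Neumann
series using the continuity of the composition theorems of \cite{Ma91}. A
uniqueness theorem identifies the result with $R_\zeta$ for $\re\zeta\ge n/2$.
The other half-plane is reached by inverting the scattering operator and by a
push-forward argument whose details are omitted.

We use none of these results, and we treat all $\zeta$ together. Put
$b=2\zeta-n+1$, so that $\zeta\in\Xi$ means $b\notin-\bbN_0$. From
$\Delta_g=\rho^2\Delta_h+(n-1)\rho\nabla\rho\cdot\nabla$, with gradients taken
for $h$, one computes
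\begin{equation}\label{Ldef}
\begin{split}
L&:=\rho^{-\zeta-1}[\Delta_g-\zeta(n-\zeta)]\rho^{\zeta}\\
&\phantom{:}=\rho\Delta_h-b\,\nabla\rho\cdot\nabla+\zeta(\Delta_h\rho)
+\zeta(n-\zeta)\frac{|d\rho|_h^2-1}{\rho}.
\end{split}
\end{equation}
The coefficients are smooth on $X$. The proof has three steps.
\begin{itemize}
\item Away from poles, $L$ is an isomorphism between Hilbert spaces that do not
depend on $g$. Its inverse therefore varies continuously.
\item If two metrics agree on an open set, then their resolvent kernels differ
there by $(\rho\rho')^\zeta$ times a smooth function.
\item Magnify $g$ by $1/\eps$ at a boundary point and graft it into the hyperbolic
ball. This gives metrics that are smooth down to $\eps=0$. By the second step
their kernels are homogeneous up to a smooth error, and one integration in $\eps$
yields the whole expansion at the front face.
\end{itemize}
The structure of the kernel is proved along the way. Only standard facts about
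Sobolev spaces, Fredholm operators, Bessel functions and interior elliptic theory
are quoted.

Each ingredient has a history. Realizing $R_\zeta$ through a Fredholm
differential operator on ordinary Sobolev spaces is the idea of Vasy's method for
even metrics \cite{V}, \cite{Z}. Operators that degenerate like $L$ were studied
by Baouendi and Goulaouic \cite{BG} and by Bolley and Camus \cite{BC}, and
Proposition \ref{modelest} is an estimate of their type. The third step adapts to
the front face the description of classical pseudodifferential operators by
homogeneity modulo smooth functions, due to Debord and Skandalis \cite{DS} and to
van Erp and Yuncken \cite{EY}. Lemma \ref{intlem} is an elementary form of the
singular asymptotics lemma of Br\"uning and Seeley \cite{BS}.

\section{The hyperbolic models}\label{modsec}

Write $\norm{\cdot}_s$ for the norm of the usual Sobolev space $H^s$. On $X$, or
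on a half-space $\{(x,y):x\ge0\}$ with $\rho=x$, define for $s\in\bbN_0$
$$
D^s=\{u:\ \rho u\in H^{s+2}\cap H^1_0\},\qquad \norm{u}_{D^s}=\norm{\rho u}_{s+2}.
$$
Compactly supported functions that are smooth up to the boundary are dense in
$D^s$. Hardy's inequality gives $\norm{u}_{s+1}\le C\norm{u}_{D^s}$, so
$L:D^s\to H^s$ is bounded. We call $s\in\bbN$ \emph{admissible} if
$s+\re b>\frac12$.

Up to a term of order zero, the half-space model for $L$ is
$$
L_0=x\Bigl(1-\del_x^2-\sum_{j=1}^n\del_{y_j}^2\Bigr)-b\,\del_x .
$$

\begin{proposition}\label{modelest}
If $\zeta\in\Xi$ and $s$ is admissible, then
$\norm{u}_{D^s}\le C\norm{L_0u}_s$ for $u\in D^s$.
\end{proposition}

\begin{proof}
We first treat $N_b=x(1-\del_x^2)-b\,\del_x$ on the half-line. Let $u$ be smooth
with bounded support, and put $v=(1-\del_x)^su$. The identity
$(1-\del_x)N_b=(N_{b+1}-1)(1-\del_x)$ gives
$$
(N_{b+s}-s)v=(1-\del_x)^sN_bu.
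$$
Pair this with $-v'$, take real parts, and integrate by parts:
$$
(\re b+s-\tfrac12)\norm{v'}_0^2+\tfrac12\norm{v}_0^2-\tfrac s2|v(0)|^2
\le C\norm{N_bu}_s\norm{v'}_0 .
$$
Thus $\norm{v}_1\le C(\norm{N_bu}_s+|v(0)|)$. Since
$\norm{(1-\del_x)f}_0^2=\norm{f}_1^2+|f(0)|^2$ for any $f$, we also have
$\norm{u}_{s+1}\le C\norm{v}_1$. Finally, $xu$ vanishes at $0$ and
$(1-\del_x^2)(xu)=N_bu+(b-2)u'$. Therefore
$$
\norm{u}_{D^s}\le C\bigl(\norm{N_bu}_s+|v(0)|\bigr).
$$
This extends to $D^s$, where $u\mapsto v(0)$ is a bounded functional. So $N_b$
has closed range, and the last term may be dropped if $N_b$ is injective.

A solution of $N_bu=0$ that is square integrable at infinity is a multiple of
$x^{-\nu}K_\nu(x)$, where $\nu=(b-1)/2$. The expansion of this function at $0$
contains a nonzero multiple of $x^{1-b}$, or of $\log x$ if $b=1$. Because
$1-b\notin\bbN$ and $\re(1-b)<s+\frac12$, it is not in $H^{s+1}$. Hence
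$\norm{u}_{D^s}\le C\norm{N_bu}_s$.

On the half-space, take the Fourier transform in $y$ and substitute $x=t/\tau$,
with $\tau=(1+|\xi|^2)^{1/2}$. This turns $L_0$ into $\tau N_b$. If
$U_\xi(t)=\hat u(t/\tau,\xi)$, then $\norm{u}_{D^s}^2$ and $\norm{L_0u}_s^2$ are
comparable to
$$
\int\tau^{2s+1}\norm{U_\xi}_{D^s}^2\,d\xi
\qquad\text{and}\qquad
\int\tau^{2s+1}\norm{N_bU_\xi}_s^2\,d\xi,
$$
respectively.
\end{proof}

The second model is the closed unit ball $\bbB\subset\bbR^{n+1}$, with $h$
Euclidean and $\rho=(1-|z|^2)/2$. Then $g$ is the hyperbolic metric.

\begin{proposition}\label{ballprop}
For $\zeta\in\Xi$, the operator $L$ of the hyperbolic ball maps the space of
polynomials onto itself.
\end{proposition}

\begin{proof}
Here (\ref{Ldef}) reads
$L=-\frac12(1-|z|^2)\sum\del_{z_j}^2+b\,(z\cdot\nabla+\zeta)$. If $Y$ is a
homogeneous harmonic polynomial of degree $l$, then
$$
L\bigl(|z|^{2m}Y\bigr)=(2m+b)(m+l+\zeta)\,|z|^{2m}Y+\text{terms of lower degree}.
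$$
Neither factor vanishes for $\zeta\in\Xi$, and the functions $|z|^{2m}Y$ span the
polynomials.
\end{proof}

\section{Stretched product and kernels}\label{spsec}

\subsection{Operator spaces}
Use coordinates $z=(x,y)$ near a point of $\bX$, with $x=\rho$, and mark the
second factor of $\xx$ by primes. The stretched product $\sxx$ is the blow-up of
$\xx$ along the boundary of the diagonal $\Lambda$. Setting
\begin{equation}\label{polar}
Z=(x,x',y-y'),\qquad r=|Z|,\qquad \omega=(\eta,\eta',\theta)=Z/r,
\end{equation}
we have local coordinates $(r,\omega,y')$ on it. The left, right and front faces
are given by $\eta=0$, $\eta'=0$ and $r=0$. Let $\phi_l,\phi_r,\phi_f$ be global
defining functions for them. The lifted diagonal $\dlift$ is
$\{\omega=\omega_0\}$, where $\omega_0=(2^{-1/2},2^{-1/2},0)$.

We identify an operator with its kernel relative to the volume $dg$. The
half-density convention of \cite{B} differs from this by a smooth positive factor
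that is continuous in $g$, so nothing is lost. Let $\tilde\Psi^{-2}$ consist of
the kernels on $\sxx$ that are conormal of order $-2$ to $\dlift$, smoothly up to
the front face, and vanish to infinite order at the other two faces. Its
seminorms are those of the symbol class $S^{-2}$ for Fourier transforms across
$\dlift$, together with the $\cinf$ seminorms away from $\dlift$. Put
\begin{align*}
\tilde\Psi^{-2}_{\zeta,\zeta,0}&=\tilde\Psi^{-2}+(\phi_l\phi_r)^\zeta\,\cinf(\sxx),\\
\Psi_{\zeta,\zeta}&=(\rho\rho')^\zeta\,\cinf(\xx),\\
\Psi^{\log}_{\zeta,\zeta}&=(\rho\rho')^\zeta\log\phi_f\;\cinf(\xx).
\end{align*}
The smooth factors carry the $\cinf$ topology, which by Taylor's theorem controls
all coefficients and remainders in the boundary expansions. A sum of spaces
carries the quotient topology of their product. To prove continuity into a sum it
is thus enough to choose the summands continuously near each metric.

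\subsection{Families}
Let $\calU\subset\calM_X$ be open, and let $\Theta$ be a set of auxiliary
parameters which is a product of closed intervals and balls (possibly a point). A
\emph{family} in a Fr\'echet space $E$ is a continuous map
$\calU\to\cinf(\Theta;E)$. Families are preserved by continuous linear maps, and
by composition and inversion of bounded operators between Banach spaces.

For $k\in\bbR$, let $H^k$ denote the restrictions to $X^\circ$ of $H^k$
distributions on the double of $X$, and let $\dot H^k$ denote those that are
supported in $X$. Fix a smooth positive density on $X$. Then $H^{-k}$ is the dual
of $\dot H^k$, and $\cinf_c(X^\circ)$ is dense in $\dot H^k$
\cite[Appendix B.2]{H}. Both $\{H^k\}$ and $\{\dot H^k\}$ are interpolation scales
\cite[\S4]{CHM}. If $l>j+\frac{n+1}2$, the map $z\mapsto\delta_z\in\dot H^{-l}$ is
$C^j$ on $X$. Taking the kernel $\langle T\delta_{z'},\delta_z\rangle$ of an
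operator $T$ therefore defines a bounded map
\begin{equation}\label{kerbd}
\calL(\dot H^{-l},H^l)\to C^j(\xx).
\end{equation}

\begin{lemma}\label{kerlem}
Fix $m\ge0$. If $T$ and its transpose are both families in $\calL(\dot H^m,H^k)$
for every $k$, then the kernel of $T$ is a family in $\cinf(\xx)$.
\end{lemma}

\begin{proof}
By duality $T$ is also a family in $\calL(\dot H^{-k},H^{-m})$. Interpolation at
the midpoint embeds
$\calL(\dot H^m,H^k)\cap\calL(\dot H^{-k},H^{-m})$ continuously in
$\calL(\dot H^{-l},H^l)$, with $l=(k-m)/2$. Apply (\ref{kerbd}) and let
$k\to\infty$.
\end{proof}

\subsection{An integral over scales}
Let $Q=\{Z\in[0,\infty)^2\times\bbR^n:|Z|\le1\}$, let $\Sigma=Q\cap\{|Z|=1\}$,
and write $Z=r\omega$ as in (\ref{polar}).

\begin{lemma}\label{intlem}
Let $\lambda\in\bbC$, and let $v$ be a family in $\cinf([0,1]\times Q)$. Then
$$
I(Z):=\int_r^1\eps^{-\lambda-1}v(\eps,Z/\eps)\,d\eps
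=r^{-\lambda}B_1(r,\omega)+B_2(Z)+B_3(Z)\log r,
$$
where $B_1$ is a family in $\cinf([0,1]\times\Sigma)$ and $B_2,B_3$ are families
in $\cinf(Q)$. If $\lambda\notin\bbZ$, then $B_3=0$.
\end{lemma}

\begin{proof}
For $\mu\in\bbC$ and $\varphi\in\cinf([0,1])$ we have
\begin{equation}\label{onedim}
\int_r^1\eps^{-\mu-1}\varphi(\eps)\,d\eps=c+c'\log r+r^{-\mu}\tilde\varphi(r),
\end{equation}
where the constants $c,c'$ and the smooth function $\tilde\varphi$ are continuous
and linear in $\varphi$, and $c'=0$ unless $\mu\in\bbN_0$. This is clear for
monomials. For a Taylor remainder $\eps^M\psi(\eps)$ with $M>\re\mu$, write
$\int_r^1=\int_0^1-\int_0^r$ and substitute $\eps=rt$ in the last integral.

Now expand $v$ in its second argument:
$$
v(\eps,t\omega)=\sum_{|\alpha|<N}v_\alpha(\eps)(t\omega)^\alpha
+t^Nf(\eps,t,\omega),
$$
with $f$ smooth. By (\ref{onedim}) with $\mu=\lambda+|\alpha|$, the term of index
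$\alpha$ contributes
$$
(c_\alpha+c'_\alpha\log r)Z^\alpha+r^{-\lambda}\omega^\alpha\tilde v_\alpha(r)
$$
to $I$. After the substitution $t=r/\eps$, the remainder contributes
$$
r^{-\lambda}\int_r^1t^{\lambda+N-1}f(r/t,t,\omega)\,dt .
$$
Each $r$-derivative of this integral lowers the power of $t$ by one and produces
an endpoint term with the matching power of $r$. So the integral is a family in
$C^k([0,1]\times\Sigma)$ when $N+\re\lambda>k$.

It remains to use Borel's lemma. Take $\chi\in\cinf_c(\{|Z|<1\})$ equal to $1$
near $0$, and set
$$
B_2=\sum_\alpha c_\alpha Z^\alpha\chi(M_\alpha Z),\qquad
M_\alpha=2^{|\alpha|}\bigl(1+\norm{c_\alpha}_{C^{|\alpha|}(\Theta)}\bigr).
$$
Each term is continuous in $g$. For $|\alpha|>k$ its norm in
$C^k(Q\times\Theta)$ is at most $C_k(1+|\alpha|)^k2^{-|\alpha|}$. Thus $B_2$ is a
family with Taylor series $\sum c_\alpha Z^\alpha$. Define $B_3$ from the
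$c'_\alpha$ in the same way. Then $B_1=r^\lambda(I-B_2-B_3\log r)$ is a family in
$C^k$ whenever $N+\re\lambda>k$. Since $B_1$ does not depend on $N$, it is a
family in $\cinf$.
\end{proof}

\section{Resolvent and scattering operator}\label{ressec}

We regard $R_\zeta$ as a map from $\cinf_c(X^\circ)$ to distributions on
$X^\circ$. A point that is regular in any stronger sense is regular in this one.

\begin{proposition}\label{fredprop}
Let $\zeta\in\Xi$ and let $s$ be admissible. Then $L:D^s\to H^s$ is Fredholm of
index zero. It is invertible if and only if $\zeta$ is not a pole of the
resolvent, and in that case
\begin{equation}\label{RL}
R_\zeta=\rho^\zeta L^{-1}\rho^{-\zeta-1}.
\end{equation}
\end{proposition}

\begin{proof}
At $p\in\bX$ we have $|d\rho|_h=1$, so there are coordinates with $x=\rho$ in
which $h(p)$ is Euclidean. In these,
$$
L-L_0=x\sum a_{jk}\del_j\del_k+\sum a_j\del_j+a,
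$$
where $a_{jk}$ and $a_j$ vanish at $p$. Given $\delta>0$, it follows that
$\norm{(L-L_0)u}_s\le\delta\norm{u}_{D^s}+C\norm{u}_{D^{s-1}}$ for $u$ supported
close enough to $p$. For $\chi\in\cinf(X)$, the commutator $[L,\chi]$ is
$-2\rho\nabla\chi\cdot\nabla$ plus a smooth function, so
\begin{equation}\label{comm}
[L,\chi]:D^{s-1}\to H^s
\end{equation}
is bounded. Proposition \ref{modelest}, interior ellipticity and a partition of
unity now give
$$
\norm{u}_{D^s}\le C\bigl(\norm{Lu}_s+\norm{u}_{D^{s-1}}\bigr).
$$
The inclusion $D^s\subset D^{s-1}$ is compact, so $L$ has closed range and
finite-dimensional kernel. Its index is then constant on the connected set
$\Xi_s$ of those $\zeta\in\Xi$ for which $s$ is admissible
\cite[\S19.1]{H}. When $b=2$, the function $Lu$ differs from $\Delta_h(\rho u)$ by
a term of order zero. So the index is that of the Dirichlet problem for
$\Delta_h$, namely zero.

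Suppose $\zeta>n$ is real and $u\in D^s$. Then $\rho^\zeta u$ and
$\rho^{\zeta+1}Lu$ lie in $L^2(dg)$. Since $g$ is complete, $\Delta_g$ is
essentially self-adjoint, and $\zeta(n-\zeta)<0$ is not in its spectrum. Hence
$\rho^\zeta u=R_\zeta\rho^{\zeta+1}Lu$. So $L$ is injective, therefore invertible,
and (\ref{RL}) holds. By the analytic Fredholm theorem $L^{-1}$ is meromorphic on
$\Xi_s$, and (\ref{RL}) is the continuation of the resolvent. In particular,
$R_\zeta$ is regular wherever $L$ is invertible.

Conversely, suppose the resolvent is regular at $\zeta$. Then so is $L^{-1}f$ for
each $f\in\cinf_c(X^\circ)$, and $f$ lies in the range of $L$. The range is
closed, so it contains $\dot H^s\supset\rho^s\cinf(X)$. For $\varphi\in\cinf(X)$
and $k\in\bbN_0$,
$$
L(\rho^{k+1}\varphi)\in-(k+1)(k+b)\rho^k\varphi+\rho^{k+1}\cinf(X).
$$
As $k+b\ne0$, descending induction on $k$ shows that the range contains
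$\cinf(X)$. Thus $L$ is onto, and so invertible.
\end{proof}

\begin{corollary}\label{invcor}
Let $\zeta\in\Xi$. The set $\calM_X^\zeta$ is open, and $\calM_\bbB^\zeta$
contains the hyperbolic metric. For any family of metrics without a pole at
$\zeta$, and any admissible $s$, the inverse $L^{-1}$ is a family in
$\calL(H^s,D^s)$.
\end{corollary}

\begin{proof}
By (\ref{Ldef}), $L$ is a family in $\calL(D^s,H^s)$ whenever $h$ is a family of
smooth metrics. Invertibility is an open condition. On the ball, $L$ has dense
range by Proposition \ref{ballprop}, and it is Fredholm of index zero.
\end{proof}

Let $K$ be the kernel of $R_\zeta$ relative to $dg$, and define the \emph{reduced
kernel}
$$
w=(\rho\rho')^{-\zeta}K .
$$
It is symmetric for real $\zeta>n$, and hence for all $\zeta$ by analytic
continuation. By (\ref{RL}),
\begin{equation}\label{wact}
\int_X w(\cdot,z')f(z')\,dh(z')=L^{-1}(\rho^{1-b}f),\qquad f\in\cinf_c(X^\circ).
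\end{equation}

For $2\zeta\notin\bbZ$, the scattering operator $S_\zeta$ has the kernel
$(2\zeta-n)\,w|_{\bX\times\bX}$ relative to the density induced by $h$ on $\bX$
\cite{B}, \cite{JS}, \cite{Gu}. The singular terms on the diagonal are interpreted
by analytic continuation, that is, as homogeneous distributions. The
normalizations in the literature differ by a factor that depends only on $\zeta$.

\section{Continuity}\label{contsec}

From now on $\zeta\in\Xi$ is fixed, and it is not a pole for any metric under
consideration.

\subsection{Locality}
The first lemma is the only information we need at the boundary.

\begin{lemma}\label{loclem}
For $i=1,2$, let $X_i$ carry a family of asymptotically hyperbolic metrics, with
reduced kernels $w_i$.
\begin{enumerate}
\item Off the diagonal, $w_1$ is a family of functions smooth up to the boundary
of $X_1\times X_1$.
\item Suppose that a relatively open set $U\subset X_1$ is identified with one in
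$X_2$, and that the defining functions and the metrics agree on $U$. Then
$w_1-w_2$ is a family in $\cinf(U\times U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). Choose an admissible $s_0$, an integer $m\ge s_0+|b-1|+1$, and
a smooth positive density $J\,dh_1$ on $X_1$ that does not depend on the metric.
For $\chi'\in\cinf_c(U)$, let $T$ have the kernel $(w_1-w_2)\chi'$ relative to
this density. By (\ref{wact}),
$$
Tf=(L_1^{-1}-L_2^{-1})(\rho^{1-b}J\chi'f)\quad\text{on }U.
$$
Hardy's inequality shows that multiplication by $\rho^{1-b}$ is bounded from
$\dot H^m$ to $H^{s_0}$. By Corollary \ref{invcor}, $\chi T$ is then a family in
$\calL(\dot H^m,D^{s})$ for $s=s_0$ and every $\chi\in\cinf_c(U)$.

Now $L_1Tf=0$ on $U$. If $\chi_1\in\cinf_c(U)$ equals $1$ near $\supp\chi$, this
gives
$$
\chi T=L_1^{-1}\,[L_1,\chi]\,\chi_1T .
$$
By (\ref{comm}) and Corollary \ref{invcor}, $L_1^{-1}[L_1,\chi]$ is a family in
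$\calL(D^s,D^{s+1})$. Induction shows that $\chi T$ is a family in
$\calL(\dot H^m,D^s)$ for every $s$. Since the $w_i$ are symmetric, transposing
$\chi T$ merely exchanges $\chi$ and $\chi'$. Lemma \ref{kerlem} now applies.

For (1), repeat the argument with the kernel $w_1\chi'$, using cutoffs $\chi$ and
$\chi_1$ supported away from $\supp\chi'$.
\end{proof}

The second lemma is ordinary elliptic theory.

\begin{lemma}\label{diaglem}
For a family of metrics, and cutoffs $\chi,\chi'$ supported in an interior
coordinate patch,
$$
\chi(z)w(z,z')\chi'(z')=\int e^{i(z-z')\cdot\xi}\sigma(z,\xi)\,d\xi,
$$
where $\sigma$ is a family in $S^{-2}$.
\end{lemma}

\begin{proof}
By (\ref{wact}) it suffices to prove this for the kernel of $\chi L^{-1}\chi'$.
Stop the usual symbolic inversion of $L$ after $2l$ steps. This gives
$LP=\chi'+E$, where the kernels of $P$ and $E$ are supported in a fixed compact
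subset of the patch. Their symbols are families in $S^{-2}$ and $S^{-2l}$, because
they arise from the coefficients of $L$ by finitely many operations of the symbol
calculus. Then
$$
\chi L^{-1}\chi'=\chi P-\chi L^{-1}E .
$$
For large $l$ the last term is a family in $\calL(\dot H^{-l},H^l)$. By
(\ref{kerbd}) its kernel is a family in $C^j$, with $j$ as large as we like. Each
seminorm of $S^{-2}$ is bounded by some $C^j$ norm of a compactly supported
kernel, and the lemma follows.
\end{proof}

In particular, $w$ is locally integrable in the interior, so it is determined by
its values off the diagonal.

\subsection{Rescaling at the front face}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Openness is part of Corollary \ref{invcor}. Fix $g_0\in\calM_X^\zeta$. We show
that for $g$ near $g_0$,
\begin{equation}\label{decomp}
K=K_0+(\phi_l\phi_r)^\zeta A_1+(\rho\rho')^\zeta(A_2+A_3\log\phi_f),
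\end{equation}
where $K_0\in\tilde\Psi^{-2}$, $A_1\in\cinf(\sxx)$ and $A_2,A_3\in\cinf(\xx)$ are
continuous in $g$, and $A_3=0$ if $2\zeta\notin\bbZ$. By a partition of unity the
problem is local on $\xx$. Lemma \ref{loclem}(1) settles it off the diagonal, and
Lemma \ref{diaglem} near interior points of the diagonal. It remains to work near
$(p,p)$ with $p\in\bX$.

\smallskip\noindent\emph{The rescaled metrics.}
Take coordinates $z=(x,y)$ centered at $p$, with $x=\rho$, in which
$(\rho^2g_0)(p)$ is Euclidean. Write the dual metric of $g$ as $x^2a(z)$, so that
the entry $a^{xx}$ equals $1$ on $x=0$. Multiply the coordinates and $\rho$ by a
large constant, which changes $w$ only by a constant factor, and then restrict
$g$ to a small neighborhood $\calU$ of $g_0$. In this way we can make $a$ as close
as we wish to the identity matrix $I$, in any given $C^k$ norm on $\{|z|\le4\}$.

Regard the closed half-space as $\bbB$ with a boundary point removed, and give
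$\bbB$ a defining function equal to $x$ on $\{|z|\le4\}$. The dilations, and the
translations by vectors $q=(0,y)$, extend to M\"obius transformations of $\bbB$.
Let $0\le\chi\le1$ be a cutoff supported in $\{|z|<3\}$ and equal to $1$ on
$U=\{|z|<2\}$. For $0\le\eps\le1$ and $|q|\le1$, let $g_{\eps,q}$ be the metric on
$\bbB$ whose dual is
$$
x^2\bigl[I+\chi(z)\bigl(a(q+\eps z)-I\bigr)\bigr].
$$
These form a family of asymptotically hyperbolic metrics, with parameters
$(\eps,q)$, \emph{including} $\eps=0$. They are uniformly close to the hyperbolic
metric. By Corollary \ref{invcor} we may assume that none has a pole at $\zeta$.
Denote their reduced kernels by $w_{\eps,q}$.

We apply Lemma \ref{loclem}(2) twice. First, the translate of $g_{1,q}$ by $q$
agrees with $g$ on $\{|z|<1\}$. So
\begin{equation}\label{cmp1}
w(z,z')-w_{1,q}(z-q,z'-q)
\end{equation}
is a family of smooth functions on $\{|z|,|z'|<1\}$. Second, for
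$\frac12\le t\le1$, the pull-back of $g_{\eps,q}$ by $z\mapsto tz$ agrees with
$g_{t\eps,q}$ on $U$. So
\begin{equation}\label{cmp2}
t^{2\zeta}w_{\eps,q}(tz,tz')-w_{t\eps,q}(z,z')
\end{equation}
is a family in $\cinf(U\times U)$, with parameters $(t,\eps,q)$.

\smallskip\noindent\emph{Integration in $\eps$.}
For $Z=(x,x',u)\in Q$ put
$$
G(\eps,q,Z)=w_{\eps,q}\bigl((x,u),(x',0)\bigr).
$$
Differentiating (\ref{cmp2}) at $t=1$ shows that, off the diagonal,
$$
(2\zeta+Z\cdot\del_Z-\eps\del_\eps)G=v,
$$
where $v$ is a family in $\cinf([0,1]\times Q)$ with parameter $q$. Equivalently,
$$
\frac{d}{d\eps}\bigl[\eps^{-2\zeta}G(\eps,q,Z/\eps)\bigr]
=-\eps^{-2\zeta-1}v(\eps,q,Z/\eps).
$$
Integrate from $\eps=r$ to $\eps=1$:
\begin{equation}\label{key}
G(1,q,Z)=r^{-2\zeta}G(r,q,\omega)-\int_r^1\eps^{-2\zeta-1}v(\eps,q,Z/\eps)\,d\eps .
\end{equation}
Now take $q=(0,y')$ and $Z$ as in (\ref{polar}), with $|z|,|z'|<\frac12$. By
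(\ref{cmp1}), the left side of (\ref{key}) differs from $w(z,z')$ by a family of
smooth functions. Lemma \ref{intlem} evaluates the integral. Multiplying by
$(xx')^\zeta=r^{2\zeta}(\eta\eta')^\zeta$, we obtain
\begin{equation}\label{final}
K=(\eta\eta')^\zeta\bigl[G(r,q,\omega)-B_1(r,\omega,y')\bigr]
+(xx')^\zeta\bigl[\tilde B_2(z,z')-B_3(Z,y')\log r\bigr].
\end{equation}
Here $B_1,\tilde B_2,B_3$ are smooth and depend continuously on $g$, and $B_3=0$
unless $2\zeta\in\bbZ$.

The term $G(r,q,\omega)$ is the value of $w_{r,q}$ at the points $(\eta,\theta)$
and $(\eta',0)$. These are distinct unless $\omega=\omega_0$. So by Lemma
\ref{loclem}(1), $G$ is a family of smooth functions of $(r,\omega,y')$ away from
$\dlift$. Near $\omega_0$ both points are interior, and their difference
$\varsigma=(\eta-\eta',\theta)$ is a coordinate on $\Sigma$. Lemma \ref{diaglem}
gives
$$
G(r,q,\omega)=\int e^{i\varsigma\cdot\xi}\sigma(r,y',\varsigma,\xi)\,d\xi,
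$$
with $\sigma\in S^{-2}$ smooth down to $r=0$ and continuous in $g$. The dependence
of $\sigma$ on $\varsigma$ is removed by a continuous linear operation on $S^{-2}$
\cite[Lemma 18.2.1]{H}. Cutting $G$ off near $\dlift$ therefore gives $K_0$, and
the rest of $G$ goes into $A_1$.

If $2\zeta\in\bbZ$, then $2\zeta\ge n$ because $\zeta\in\Xi$, and so
$(\rho\rho')^\zeta\in(\phi_l\phi_r)^\zeta\cinf(\sxx)$. Replacing $\log r$ by
$\log\phi_f$ then changes only $A_1$. Thus (\ref{final}) has the form
(\ref{decomp}). This proves (1) and the second assertion of (2).

For the first assertion of (2), consider only those $g$ for which $K$ lies in
$\target$. Such a $K$ is smooth on $\sxx$ away from $\dlift$ and the two side
faces. By (\ref{decomp}), $A_3$ must then vanish to infinite order at the front
face. Multiplication by $\log\phi_f$ is continuous on smooth functions with this
property, so the logarithmic term can be absorbed continuously into $A_1$.
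\end{proof}

\subsection{The scattering operator}

\begin{proof}[Proof of Theorem \ref{scthm}]
Restrict (\ref{decomp}) to $\bX\times\bX$ after dividing by $(\rho\rho')^\zeta$.
Locally the kernel of $S_\zeta$ becomes
$$
r^{-2\zeta}F(r,\theta,y')+A(y,y'),\qquad y-y'=r\theta,
$$
with $F$ and $A$ continuous in $g$ as smooth functions. Expand $F$ in powers of
$r$. The term $r^{j-2\zeta}F_j(\theta,y')$ has non-integer degree, so it extends
uniquely to a homogeneous distribution in $y-y'$. Its Fourier transform is
homogeneous of degree $2\zeta-n-j$, smooth away from the origin, and continuous in
$F_j$ \cite[\S3.2, \S7.1]{H}. The remainder after $N$ terms is a family of $C^k$
kernels when $N-2\re\zeta>k$. Hence every homogeneous component of the symbol, and
every remainder, is continuous in $g$.
\end{proof}

\begin{remark}\label{logrem}
The following example, which is not used in the proofs, shows why Theorem
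\ref{mainthm} has two cases. Take $n=3$ and $\zeta=4$. Let $h$ be a rotationally
symmetric metric on the ball that equals $d\rho^2+h_{S^3}$ near the boundary. As
$\zeta>n$, there is no pole. Separation of variables shows that, off the diagonal
and up to a smooth error, $w|_{\bX\times\bX}$ is a nonzero multiple of the kernel
of $\Delta_{S^3}^{5/2}$. By the explicit heat kernel of $S^3$, near the diagonal
this is a nonzero multiple of
$$
\frac{d}{\sin d}\int_0^1t^{-5}e^{t}e^{-d^2/4t}\,dt
$$
plus a smooth function, where $d$ is the distance on $S^3$. The term $t^4/4!$ of
$e^t$ produces $-\frac1{12}\log d$. No element of $\target$ has such a boundary
value, so the summand $\Psi^{\log}_{\zeta,\zeta}$ cannot be omitted in general.
\end{remark}

\end{document}
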